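\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\bW{\mathbb{W}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\sE{\mathsf{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Time fractional equations of measurable order]{$L_p$-estimates for time fractional parabolic equations in divergence form with measurable coefficients and measurable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L_p$ solvability, for all $1<p<\infty$, of time fractional equations in divergence form whose order depends on the spatial point. The order may be merely measurable in one spatial variable, as may the leading coefficients. In the other variables it is log-H\"older continuous, and we show that under any weaker modulus of continuity the estimate fails for all $p\ne2$. When the time derivative term depends on one spatial variable only, all leading coefficients but one may also be merely measurable in time. Both the whole space and a half space are treated.
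\end{abstract}
\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{main}
-m(x)\partial_t^{\alpha(x)}u+D_i(a^{ij}D_ju+a^iu)+b^iD_iu+cu=D_ig_i+f
\end{equation}
with zero initial data in $(0,T)\times\Omega$, where $\Omega$ is $\bR^d$ or $\bR^d_+=\{x=(x_1,x'):x_1>0\}$. For each $x$, $\partial_t^{\alpha(x)}$ is the Caputo derivative of order $\alpha(x)\in(0,1]$:
\[
\partial_t^{\alpha}u=\partial_tI^{1-\alpha}u,\qquad
I^{1-\alpha}u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u(s)\,ds,\qquad I^0u=u.
\]
Such equations describe anomalous diffusion in heterogeneous media. In a laminate, each layer has its own conductivity and its own order.

For constant $\alpha$ and $m=1$ there is a well developed $L_p$ theory; see \cite{KKL,DK19} for equations in non-divergence form. Dong and Kim \cite{DK20} solved \eqref{main} in $L_p$, $1<p<\infty$, when the $a^{ij}$ are measurable in $x_1$ and have small mean oscillations in $(t,x')$. In \cite{DK21,DK23} they allowed the entries other than $a^{11}$ to be measurable in $(t,x_1)$, with $a^{11}$ measurable in either $t$ or $x_1$, and added weights and mixed norms. Already for $\alpha=1$, some condition on $a^{11}$ is needed \cite{Kr}; see also \cite{DL}. For a variable order, the well-posedness results we know, such as those of Kian, Soccorsi, and Yamamoto \cite{KSY} and Van Bockstal \cite{VB}, are set in $L_2$-based spaces.

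Our main result, Theorem \ref{thm2}, extends the main theorem of \cite{DK20} to densities $m$ that are merely measurable and to orders $\alpha$ that are merely measurable in $x_1$ and log-H\"older continuous in $x'$. Layers with classical diffusion, $\alpha=1$, are allowed. If $\alpha$ and $m$ depend only on $x_1$, the entries other than $a^{11}$ may be measurable in $(t,x_1)$, as in \cite{DK21,DK23}. If $\alpha$ and $a^{ij}$ depend only on $x_1$, the constant in the estimate is independent of $\alpha$ (Theorem \ref{thm1}). Theorem \ref{thm3} shows that the log-H\"older condition is optimal, even for the Laplacian. Remark \ref{rem} says what is not covered.

The proof in \cite{DK20} works on cylinders of size $r^{2/\alpha}\times r$. When $\alpha$ jumps, the equation has no such scaling. We instead decompose the solution in the time frequency $\tau$. This leads to Schr\"odinger operators whose potentials, of size $|\tau|^{\alpha(x)}$, satisfy no uniform doubling or reverse H\"older condition of the kind used by Shen \cite{Sh95}. We prove gradient estimates that are uniform over all layered potentials, using a one-dimensional version of Shen's critical radius and the level set method of Caffarelli and Peral \cite{CP}. As in \cite{HHH}, weighted estimates allow the frequencies to be summed. The time dependence of $a^{ij}$ is handled by an averaged form of the commutator estimate of Coifman, Rochberg, and Weiss \cite{CRW}. This controls the part of $u$ of low spatial frequency. The remaining part nearly solves an equation of constant order, to which \cite{DK20} applies. For coefficients measurable in $t$ we also use a convexity argument going back to Stein \cite{St} (cf.\ \cite{CO}) and the scaling argument of \cite{DK11}.

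Section \ref{s2} contains the statements. Section \ref{s3} introduces the function spaces and moves the problem to the whole time axis. Sections \ref{s4} and \ref{s5} treat the Schr\"odinger operators. The solvability theorems are proved in Section \ref{s6}, and the counterexample is given in Section \ref{s7}. The commutator estimate is in the Appendix.

\section{Notation and main results}\label{s2}

\subsection{Notation}
All coefficients are real Borel functions defined on the whole space. We write $a=(a^{ij})$ and assume throughout that, for some $\delta\in(0,1)$,
\[
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a^{ij}|\le\delta^{-1},\qquad
\delta\le m(x)\le\delta^{-1},\qquad 0<\alpha(x)\le1 .
\]
Set $\Omega_T=(0,T)\times\Omega$. An \emph{$L_p$ solution} of \eqref{main} is a function with $u,Du\in L_p(\Omega_T)$ such that
\[
\int_{\Omega_T}\!\big(mI^{1-\alpha}u\,\varphi_t-(a^{ij}D_ju+a^iu)D_i\varphi+(b^iD_iu+cu)\varphi\big)
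=\int_{\Omega_T}\!(f\varphi-g_iD_i\varphi)
\]
for all $\varphi\in C_0^\infty([0,T)\times\Omega)$. On $\bR^d_+$, the Dirichlet problem requires in addition $u=0$ on $\{x_1=0\}$, and the conormal problem uses all $\varphi\in C_0^\infty([0,T)\times\bar\Omega)$. For constant $\alpha<1$ and $m=1$, these are the solutions in the space $\cH^{\alpha,1}_{p,0}$ of \cite{DK20}; see \cite[Section 2.2]{DK23}.

The mean of $h$ over $E$ is $(h)_E$. We write $C_r(x)$ for the cube with center $x$ and side $2r$, and put
\[
Q_r^\beta(t,x)=(t-r^{2/\beta},t+r^{2/\beta})\times C_r(x).
\]
For a box $Q$, let $\osc_t(h;Q)=(|h-\bar h|)_Q$, where $\bar h$ is obtained by averaging $h$ in $t$ only, over the corresponding side of $Q$. We define $\osc_{x'}(h;Q)$ in the same way; it is zero if $d=1$.

\subsection{Main results}
We begin with layered media. Here $m(x)$ and $\alpha(x_1)$ are subject only to the bounds above.

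\begin{theorem}\label{thm1}
Let $\alpha=\alpha(x_1)$, $a=a(x_1)$, $\lambda\ge0$, $T\in(0,\infty)$, and $p\in(1,\infty)$. For $g,f\in L_p(\bR^d_T)$, the equation
\[
-m\partial_t^{\alpha}u+\dv(aDu)-\lambda u=\dv g+f
\]
has a unique $L_p$ solution in $\bR^d_T$. If $\lambda>0$, then
\[
\|Du\|_{L_p(\bR^d_T)}+\sqrt\lambda\|u\|_{L_p(\bR^d_T)}\le N\|g\|_{L_p(\bR^d_T)}+N\lambda^{-1/2}\|f\|_{L_p(\bR^d_T)},
\]
where $N=N(d,\delta,p)$. If $\lambda=0$ and $f=0$, the same holds without the last term.
\end{theorem}

For general coefficients, fix $\alpha_0\in(0,1)$, $\alpha_1\in[\alpha_0,1]$, and $K\ge0$.

\begin{assumption}[$\gamma_0$]\label{ass}
We have $\alpha_0\le\alpha\le\alpha_1$ and $|a^i|,|b^i|,|c|\le K$. There is $R_0\in(0,1]$ such that, for all $r\le R_0$, all centers, and all $i,j$,
\[
\osc_{x'}(a^{ij};Q^{\alpha_0}_r)\le\gamma_0,\qquad \osc_t(a^{11};Q_r^{\alpha_1})\le\gamma_0 .
\]
In addition, one of the following holds.
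\begin{enumerate}
\item[(A)] The bound on $\osc_t$ holds for all $a^{ij}$, and
\begin{equation}\label{log}
|\alpha(x_1,x')-\alpha(x_1,y')|\le\frac K{\log(1/|x'-y'|)}\quad\text{for }0<|x'-y'|\le\tfrac12 .
\end{equation}
\item[(B)] The functions $\alpha$ and $m$ depend only on $x_1$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm2}
Let $p\in(1,\infty)$, $T\in(0,\infty)$, and $\Omega=\bR^d$ or $\bR^d_+$. There is $\gamma_0=\gamma_0(d,\delta,p,\alpha_0,\alpha_1,K)>0$ with the following property. Under Assumption \ref{ass} $(\gamma_0)$, for all $g,f\in L_p(\Omega_T)$, equation \eqref{main} has a unique $L_p$ solution, where on $\bR^d_+$ either the Dirichlet or the conormal condition is imposed. Moreover,
\begin{equation}\label{est}
\|Du\|_{L_p(\Omega_T)}+\|u\|_{L_p(\Omega_T)}\le N\|g\|_{L_p(\Omega_T)}+N\|f\|_{L_p(\Omega_T)},
\end{equation}
where $N=N(d,\delta,p,\alpha_0,\alpha_1,K,R_0,T)$.
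\end{theorem}

Through the equation, \eqref{est} also bounds $m\partial_t^\alpha u$ in $L_p(0,T;W^{-1}_p(\Omega))$. The constant $K$ in \eqref{log} need not be small. The next theorem shows that the modulus itself cannot be weakened.

\begin{theorem}\label{thm3}
Let $d\ge2$ and $\alpha_0<\alpha_1$. Let $\varpi$ be increasing and concave on $[0,\infty)$, with $\varpi(0)=0$ and
\[
\limsup_{r\to0}\varpi(r)\log(1/r)=\infty .
\]
There is $\alpha:\bR^d\to[\alpha_0,\alpha_1]$ with $|\alpha(x)-\alpha(y)|\le\varpi(|x-y|)$ such that, for every $T>0$ and every $p\in(1,\infty)\setminus\{2\}$, no estimate \eqref{est} holds for the $L_p$ solutions of $-\partial_t^{\alpha(x)}u+\Delta u=\dv g+f$ in $\bR^d_T$.
\end{theorem}

\begin{remark}\label{rem}
Let $m=1$ and $\alpha_0=\alpha_1$. Up to a change of $\gamma_0$ and $R_0$ by constant factors, case (A) is then \cite[Assumption 2.3]{DK20}. Thus Theorem \ref{thm2} contains \cite[Theorem 2.4]{DK20}. Case (B) is the class of \cite{DK23} with $a^{11}$ measurable in $x_1$. We do not extend to variable orders the other alternative in \cite{DK21,DK23}, in which $a^{11}$ is measurable in $t$, or the weighted mixed-norm estimates of \cite{DK23}. We also do not know whether the extra time regularity in (A) can be dropped when $\alpha$ or $m$ depends on $x'$.
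\end{remark}

\section{Function spaces}\label{s3}

\subsection{Equations on the whole time axis}
From now on $\|\cdot\|_p$ and $\|\cdot\|_{p,w}$ denote the norms of $L_p$ and $L_p(w)$ over the whole space. For $\operatorname{Re}z>0$, let $\cD_z$ be the multiplier in $t$ with symbol $m(x)(z+i\tau)^{\alpha(x)}$. If $u=0$ for $t<0$, then $m\partial_t^\alpha u=e^{zt}\cD_z(e^{-zt}u)$. Put $c_\alpha=\alpha/\Gamma(1-\alpha)$. For $\mu>0$, at points where $\alpha<1$, we have
\begin{equation}\label{levy}
\cD_\mu u(t)=m\mu^\alpha u(t)+mc_\alpha\int_0^\infty\big(u(t)-u(t-s)\big)e^{-\mu s}s^{-1-\alpha}\,ds .
\end{equation}
At those points $\cD_z-\cD_\mu$ is convolution with $mc_\alpha(e^{-\mu s}-e^{-zs})s_+^{-1-\alpha}$. Where $\alpha=1$, it is multiplication by $m(z-\mu)$. Since
\begin{equation}\label{ker}
c_\alpha\int_0^\infty\min(s,1)s^{-1-\alpha}\,ds=\frac1{\Gamma(2-\alpha)}\le2,
\end{equation}
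$\cD_z-\cD_\mu$ is bounded on $L_p(\bR^{d+1})$ and analytic in $z$. Define
\begin{gather*}
\bW_p=\{u:u,Du\in L_p(\bR^{d+1})\},\qquad
\bH_p^{-1}=\bW_{p'}^*=\{\dv g+f:g,f\in L_p\},\\
\cH_p=\{u\in\bW_p:\cD_zu\in\bH^{-1}_p\}.
\end{gather*}
With the graph norm, $\cH_p$ is a Banach space that does not depend on $z$.

Mollification in $t$ commutes with $\cD_z$ and converges in $\cH_p$. Hence a solution in $\bW_p$ can be tested with a solution in $\bW_{p'}$ of the adjoint equation. After the change $t\to-t$, the adjoint equation has the same form and satisfies the same assumptions. We use two consequences, for classes of equations closed under this operation. First, a priori estimates for all $p$ imply solvability, because the range is closed and its annihilator is trivial. Second, existence for all $p$ implies uniqueness.

\begin{lemma}\label{red}
Let $\mathcal A$ be the spatial operator in \eqref{main}, with bounded coefficients, and let $L_z=-\cD_z+\mathcal A$. Suppose that for all $\mu\ge\mu_0>0$ the map $L_\mu:\cH_p\to\bH_p^{-1}$ is bijective and $\|L_\mu^{-1}\|_{\bH^{-1}_p\to\bW_p}\le N$. Then \eqref{main} has a unique $L_p$ solution in $\bR^d_T$. For any $\mu>\mu_0$ it is the restriction of $e^{\mu t}L_\mu^{-1}(e^{-\mu t}F)$, where $F=1_{(0,T)}(\dv g+f)$.
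\end{lemma}

\begin{proof}
We have $L_{z+i\sigma}=e^{-i\sigma t}L_ze^{i\sigma t}$. So the distribution $u=e^{zt}L_z^{-1}(e^{-zt}F)$ is analytic in $\operatorname{Re}z>\mu_0$ and independent of $\operatorname{Im}z$. It is therefore independent of $z$. Since $\|e^{-\mu t}u\|_p$ stays bounded as $\mu\to\infty$, we get $u=0$ for $t<0$. Thus $u$ is an $L_p$ solution.

Now let $u$ be an $L_p$ solution with zero data, extended by zero, and let $T'<T$. Take a smooth $\zeta(t)$ equal to $1$ for $t\le T'$ and to $0$ near $[T,\infty)$. Then $\zeta u$ solves the equation in $\bR^{d+1}$ with right-hand side $-m[\partial_t^\alpha,\zeta]u$. This function vanishes for $t<T'$ and lies in $L_p$ by \eqref{ker}. Hence $\|e^{-\mu t}\zeta u\|_p=O(e^{-\mu T'})$ as $\mu\to\infty$, and $u=0$ for $t<T'$.
\end{proof}

\subsection{Weights}
Let $A_p^*$ be the class of weights satisfying the $A_p$ condition on all boxes with sides parallel to the axes, and let $[w]$ be the constant in that condition. Let $\cM$ be the strong maximal operator and $\cM_sh=(\cM|h|^s)^{1/s}$. Note that $\cM$ dominates a.e.\ the maximal operator in any group of the variables.

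We use the following facts \cite{GR,Ku}, in which the constants depend on $w\in A_p^*$ only through $[w]$. Almost all sections of $w$ are uniformly in $A_p^*$. We have $w\in A^*_{p/s}$ for some $s>1$, and $w(E)/w(Q)\le N(|E|/|Q|)^\sigma$ for some $\sigma>0$ and all subsets $E$ of a box $Q$. The operator $\cM$ is bounded on $L_p(w)$. The Mikhlin theorem and the Littlewood--Paley inequalities in any group of the variables hold in $L_p(w)$.

We also use Rubio de Francia's extrapolation theorem, in the following form given by its proof \cite[Chapter 3]{CMP}. Let $1<p<\infty$, $w_0\in A_p^*$, and $G\in L_p(w_0)$. There are $K_1$ and $N$, depending only on the dimension, $p$, and $[w_0]$, such that $\|F\|_{p,w_0}\le N\|G\|_{p,w_0}$ provided that $\|F\|_{2,w}\le\|G\|_{2,w}$ for all $w\in A_2^*$ with $[w]\le K_1$ and $G\in L_2(w)$.

Put $\omega(y)=\frac12(1+|y|)^{-2}$. An \emph{averaging operator} is the convolution, in some or none of the variables $y_i$, with the kernels $\ell_i^{-1}\omega(y_i/\ell_i)$. We call the $\ell_i$ its scales. The next lemma is a variant of extrapolation.

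\begin{lemma}\label{avg}
Let $1<s<2$, $w\in A^*_{2/s}$, $F,G\ge0$, and let $A$ be an averaging operator. There is $K_1$, depending only on the dimension, $s$, and $[w]$, such that the following holds. If $\|F\|_{s,\tilde w}\le\|G\|_{s,\tilde w}$ for all $\tilde w\in A_1^*$ with $[\tilde w]\le K_1$ and $L_2(w)\subset L_s(\tilde w)$, then
\[
\|(AF^s)^{1/s}\|_{2,w}\le2\|(AG^s)^{1/s}\|_{2,w}.
\]
\end{lemma}

\begin{proof}
Let $X=L_{2/s}(w)$, and let $X'$ be its dual for the unweighted pairing. Then $\cM$ is bounded on $X'$. For $h\ge0$ in the unit ball of $X'$, the function $h_1=\sum_{k\ge0}(2\|\cM\|)^{-k}\cM^kh$ is an $A_1^*$ weight with $h_1\ge h$ and $\|h_1\|_{X'}\le2$. The weight $\tilde w=Ah_1$ is an average of translates of $h_1$, so $[\tilde w]\le[h_1]\le2\|\cM\|$. It also lies in $X'$, so $L_2(w)\subset L_s(\tilde w)$. Therefore
\[
\int (AF^s)h\le\int F^s\tilde w\le\int G^s\tilde w=\int(AG^s)h_1\le2\|AG^s\|_X .\qedhere
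\]
\end{proof}

\section{Auxiliary results}\label{s4}

Let $\nu$ be a Borel function on $\bR^d$ lying between two positive constants. No estimate below depends on these two constants. Define $\rho=\rho(x)$ and $\sE u$ by
\[
\rho\int_{-\rho}^{\rho}\nu(x_1+y,x')\,dy=1,\qquad \sE u=|Du|+|u|/\rho .
\]
The definition shows that $\rho$ is $1$-Lipschitz in $x_1$ and that
\[
(2\sup\nu)^{-1/2}\le\rho\le(2\inf\nu)^{-1/2}.
\]
If $\nu$ changes along a line $\{x'=\text{const}\}$ by a factor in $[\Lambda^{-1},\Lambda]$, so does $\rho$.

\begin{lemma}\label{oned}
Let $d=1$, $J(x)=(x-\rho(x),x+\rho(x))$, and $e=|u'|^2+\nu|u|^2$. With an absolute constant $N$, the following hold.
\begin{enumerate}
\item[(i)] $\sup_{J(x)}|u|^2\le4\rho(x)\int_{J(x)}e$.
\item[(ii)] $\int_\bR|u|^2\rho^{-2}\le N\int_\bR e$.
\item[(iii)] If $|W|\le\nu$, then $Wu=g'+f$ with $|g|+\rho|f|\le N\cM(\sE u)$.
\end{enumerate}
\end{lemma}

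\begin{proof}
On $J(x)$ we have $\inf|u|^2\le\rho(x)\int\nu|u|^2$ and $\sup|u|\le\inf|u|+\int|u'|$. This gives (i).

For (ii), start from $y=x$. As long as $J(y)$ contains a point at which $\rho<\rho(y)/2$, move $y$ to such a point. The process stops because $\inf\rho>0$. At the end, $|y-x|\le2\rho(x)$, $\rho(y)\le\rho(x)$, and $\rho(y)/2\le\rho\le2\rho(y)$ on $J(y)$. By (i) at $y$,
\[
\frac{|u(x)|^2}{\rho(x)^2}\le N(\cM u')^2(x)+N\frac{\rho(y)}{\rho(x)^2}\int_{J(y)}e
\le N(\cM u')^2(x)+N\int_\bR\frac{\rho(s)e(s)\,ds}{(\rho(s)+|x-s|)^2}.
\]
Integration in $x$ proves (ii).

For (iii), let $l=\rho/4$ and $Y_x=\{y:y<x<y+l(y)\}$, and set
\[
g(x)=\int_{Y_x}\Big(1-\frac{x-y}{l(y)}\Big)(Wu)(y)\,dy,\qquad f(x)=\int_{Y_x}\frac{(Wu)(y)}{l(y)}\,dy .
\]
Then $g'=Wu-f$. The set $Y_x$ lies in $J'=(x-\rho(x)/3,x)$, where $\rho$ is comparable to $\rho(x)$. So at $x$,
\[
|g|+\rho|f|\le N\int_{J'}\nu|u|\le N\rho(x)^{-1}\sup_{J'}|u|\le N(\sE u)_{J'} .\qedhere
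\]
\end{proof}

Fix $\Lambda\ge1$. We call a complex potential $V(x)$ \emph{admissible} if
\[
\Lambda^{-1}\nu\le|V|\le\Lambda\nu,\qquad \operatorname{Re}V\ge0,\qquad \operatorname{Im}V\text{ does not change sign}.
\]
For a small $\theta$ of suitable sign, and a constant $N=N(d,\delta,\Lambda)$,
\begin{equation}\label{coer}
|\xi|^2+\nu|v|^2\le N\operatorname{Re}\big[e^{i\theta}(a\xi\cdot\bar\xi+V|v|^2)\big],\qquad \xi\in\mathbb C^d,\ v\in\mathbb C .
\end{equation}

In the rest of this section $a=a(x_1)$, $\nu=\nu(x_1)$, and $V$ is admissible. We recall two known estimates for layered coefficients \cite{CKV,DK10}. If $v\in W^1_s(B_{2r})$ and $\dv(aDv)=\dv g$, where $g\in L_q$ and $1<s\le q<\infty$, then
\begin{equation}\label{lay}
(|Dv|^q)^{1/q}_{B_r}\le N(|Dv|^s)^{1/s}_{B_{2r}}+N(|g|^q)_{B_{2r}}^{1/q}.
\end{equation}
If $g=0$, then $\sup_{B_r}|Dv|\le Nr^{-1}\sup_{B_{2r}}|v|$.

The second estimate has the following consequence. Let $h\in W_2^1(B_r)$ be a continuous subsolution with $0\le h\le1$, and let $h\le M$ on $\{x_1=0\}$. Then
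\begin{equation}\label{bdry}
h(x)\le M+N|x_1|/r\quad\text{in }B_{r/2}.
\end{equation}
Indeed, in each half ball $(h-M)_+$ lies below the solution with the same boundary values, and the gradient bound applies to the odd reflection of that solution.

Consider a $W_s^1$ solution, $s>1$, of
\begin{equation}\label{hom}
\dv(aDv)=Vv .
\end{equation}
Since $V$ is bounded, iterating \eqref{lay} shows that $v\in W^1_{q,\mathrm{loc}}$ for all $q<\infty$. Since $a$ is real and $\operatorname{Re}V\ge0$, Kato's inequality gives $\dv(aD|v|)\ge0$. By the local maximum principle and \eqref{coer},
\begin{equation}\label{cacc}
\sup_{B_r}|v|\le N(|v|)_{B_{2r}},\qquad \int_{B_r}(|Dv|^2+\nu|v|^2)\le\frac N{r^2}\int_{B_{2r}}|v|^2 .
\end{equation}

\begin{lemma}\label{point}
If $v\in W^1_2(B_1)$ solves \eqref{hom} and $|v|\le1$, then $|v(0)|\le N(d,\delta,\Lambda)\rho(0)$.
\end{lemma}

\begin{proof}
Put $\rho_0=\rho(0)$ and $R=k\rho_0$, with $k\ge4$ to be chosen. We claim that, for some $\vartheta<1$,
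\begin{equation}\label{contr}
|v(y)|\le\vartheta\sup_{B_R(y)}|v|\qquad\text{if }y_1=0\text{ and }B_R(y)\subset B_1 .
\end{equation}
Normalize the supremum to be $1$, and let $\Sigma=\{|x_1|<\rho_0,\ |x'-y'|<R/4\}\subset B_{R/2}(y)$. Lemma \ref{oned}(i) and \eqref{cacc} give $(|v|^2)_\Sigma\le N\rho_0R^{1-d}R^{d-2}=N/k$. Fix $k$ so that $N/k\le1/8$. Then $|v|\le1/2$ on half of $\Sigma$. The weak Harnack inequality for $1-|v|$ gives \eqref{contr}.

Let $M(r)=\sup\{|v(0,y')|:|y'|\le r\}$ and $0\le r<r'\le1/2$. If $r'-r\ge2R$, we apply \eqref{bdry} to $|v|$ in $B_{r'-r}(y)$, where $y=(0,y')$ and $|y'|\le r$. With \eqref{contr}, this yields
\[
M(r)\le\vartheta M(r')+\frac{N\rho_0}{r'-r}.
\]
If $r'-r<2R$, the same inequality holds because $M\le1$. Iterating along $r_n=(1-\vartheta^{n/2})/2$ gives $M(0)\le N\rho_0$.
\end{proof}

\begin{lemma}\label{rh}
Let $1<s\le q<\infty$. If $v\in W_s^1(B_{8R})$ solves \eqref{hom}, then
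\[
((\sE v)^q)_{B_R}^{1/q}\le N(d,\delta,\Lambda,s,q)\,((\sE v)^s)_{B_{8R}}^{1/s}.
\]
\end{lemma}

\begin{proof}
We may take $q\ge2$ and, by scaling, $R=1$. First let $B_r(x)\subset B_8$ with $r\le\rho(x)$. On $B_{r/2}(x)$, $\rho$ is comparable to $\rho(x)$. In $B_{r/4}(x)$ we have $Vv=D_1g$, where $g(y)=\int_{x_1}^{y_1}(Vv)(z,y')\,dz$. Moreover,
\[
|g|+|v|/\rho\le N\rho(x)^{-1}\sup_{B_{r/4}(x)}|v|\le N(\sE v)_{B_{r/2}(x)}
\]
there. By \eqref{lay},
\begin{equation}\label{small}
((\sE v)^q)^{1/q}_{B_{r/8}(x)}\le N((\sE v)^s)^{1/s}_{B_{r/2}(x)}.
\end{equation}
This proves the lemma if $\rho(0)\ge8$.

Otherwise $\rho\le16$ in $B_8$. Normalize $(\sE v)_{B_8}=1$. Then $|v|\le N$ in $B_4$ by \eqref{cacc}, and $|v|\le N\rho$ in $B_2$ by Lemma \ref{point}. For $x\in B_1$ take $r=\rho(x)/9\le1$. By \eqref{cacc}, $((\sE v)^2)_{B_{r/2}(x)}\le N$. By \eqref{small} with $s=2$, $((\sE v)^q)_{B_{r/8}(x)}\le N$. The Vitali lemma covers $B_1$ by such balls $B_{r/8}(x)$ with total measure at most $N$. Summing over them finishes the proof.
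\end{proof}

\section{Level set arguments}\label{s5}

We use the following form of the argument in \cite{CP}.

\begin{lemma}\label{level}
Let $p,s,q\in(1,\infty)$, $w\in A^*_p(\bR^d)$, and $0\le F\in L_p(w)$. Suppose that on each dyadic cube $C$ we have $F\le F_1+F_2$, where $F_1,F_2\ge0$ depend on $C$ and
\[
(F_1^s)_C^{1/s}\le\inf_CG_1,\qquad (F_2^q)_C^{1/q}\le\inf_CG_2 .
\]
Then, for $0<\eps<2^{-d}$ and with $\sigma$ as in Section \ref{s3},
\[
\|F\|_{p,w}\le N\eps^{\sigma/p}\big(\eps^{-1/s}\|G_1\|_{p,w}+\eps^{-1/q}\|G_2\|_{p,w}\big).
\]
\end{lemma}

\begin{proof}
For $y>0$, the set $E=\{F>y\}$ has finite $w$-measure. So its density tends to zero along increasing chains of dyadic cubes. The maximal dyadic cubes $C$ with $|E\cap C|>\eps|C|$ therefore cover almost all of $E$. They satisfy $|E\cap C|\le2^d\eps|C|$, and hence $w(E\cap C)\le N\eps^\sigma w(C)$. By Chebyshev's inequality, on each of them
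\[
G:=2(2/\eps)^{1/s}G_1+2(2/\eps)^{1/q}G_2\ge y.
\]
Thus $w(\{F>y\})\le N\eps^\sigma w(\{G\ge y\})$. Integrate against $y^{p-1}dy$.
\end{proof}

\begin{proposition}\label{stat}
Let $1<p<\infty$, $w\in A_p^*(\bR^d)$, and $[w]\le K_1$. There are $L\ge1$, $\gamma_1>0$, and $N$, depending only on $d,\delta,\Lambda,p,K_1$, such that the following holds. Let $a=a(x)$, and suppose that for some $\ell\ge L\sup\rho$,
\begin{equation}\label{hyp}
\begin{gathered}
\nu(x_1,x')\le\Lambda\nu(x_1,y')\quad\text{if }|x'-y'|\le d\ell,\\
\osc_{x'}(a^{ij};C_r(x))\le\gamma_1\quad\text{if }r\le\ell .
\end{gathered}
\end{equation}
Then, for admissible $V$ and $g,f\in L_p(w)$, the equation $\dv(aDu)-Vu=\dv g+f$ has a unique solution $u\in W_p^1(w)$, and
\begin{equation}\label{statest}
\|\sE u\|_{p,w}\le N\|H\|_{p,w},\qquad H=|g|+\rho|f| .
\end{equation}
\end{proposition}

\begin{proof}
By the \emph{model case} we mean $a=a(x_1)$, $\nu=\nu(x_1)$, and $w=1$. For $p=2$ it follows from \eqref{coer}, the Lax--Milgram lemma, and Lemma \ref{oned}(ii).

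\emph{Step 1.} Suppose that the model case holds with exponent $s$, and that $w\in A^*_{p/s_1}$ with $s<s_1<p$. Let $\nu=\nu(x_1)$, and let $u\in W^1_p(w)$ be a solution. Assume that for each ball $B$ there is an elliptic $\bar a(x_1)$ with
\begin{equation}\label{freeze}
(|a-\bar a|1_{\operatorname{supp}u})_B\le N\gamma_1 .
\end{equation}
We show that \eqref{statest} holds if $\gamma_1$ is small.

Given a dyadic cube $C$, let $B_R$ be the circumscribed ball and $B=B_{8R}$. Let $u_1\in W^1_s(\bR^d)$ solve
\[
\dv(\bar aDu_1)-Vu_1=\dv\big(1_B(g+(\bar a-a)Du)\big)+1_Bf .
\]
The model case and H\"older's inequality give
\[
((\sE u_1)^s)_B^{1/s}\le\inf_CG_1,\qquad G_1=N\cM_{s_1}H+N\gamma_1^{1/s-1/s_1}\cM_{s_1}(\sE u).
\]
Lemma \ref{rh} applies to $u-u_1$ in $B$. So Lemma \ref{level} applies to $F=\sE u$, with $q=2p/\sigma$ and $G_2=NG_1+N\cM_{s_1}(\sE u)$. Choose $\eps$, and then $\gamma_1$, so small that the terms containing $\sE u$ can be absorbed. This gives \eqref{statest}.

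\emph{Step 2.} Step 1 with $s=2$ gives the a priori estimate in the model case for $p>2$. Solvability follows by the method of continuity along the segment from $(a,V,\nu)$ to $(I,1,1)$, on which the potentials are admissible with constant $2\Lambda$. Duality gives the model case for $p<2$. Hence Step 1 applies to all $p$ and $w$.

\emph{Step 3.} In the general case, take a partition of unity with bounded overlap, whose members $\zeta$ are supported in cubes $C_\ell(x_0)$ and satisfy $|D\zeta|\le N/\ell$. The function $\zeta u$ solves the equation with data
\[
\tilde g=\zeta g+u\,aD\zeta,\qquad \tilde f=\zeta f+D\zeta\cdot(aDu-g).
\]
They are supported in $C_\ell(x_0)$, and $|\tilde g|+\rho|\tilde f|\le NH+NL^{-1}\sE u$.

Replace $\nu$ by $\nu(x_1,x_0')$, and replace $V$ by this function outside $C_\ell(x_0)$. The equation for $\zeta u$ is unchanged, and $\rho$ changes by a bounded factor on the cube. To obtain \eqref{freeze}, average $a$ in $x'$ over the smaller of $C_\ell(x_0)$ and the cube circumscribed about $B$. Now apply Step 1, sum the $p$-th powers, and take $L$ large. This proves \eqref{statest}. The same estimate holds for the transposed operator in $W^1_{p'}(w^{1-p'})$, and solvability follows.
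\end{proof}

\section{$L_p$-estimates}\label{s6}

Fix $\mu>0$ and write $\cD=\cD_\mu$. Let $\chi$ denote a smooth radial function, in any dimension, equal to $1$ on $B_1$ and supported in $B_2$. Put $\mu_j=2^j\mu$. Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the multipliers in $t$ with symbols $\chi(\tau/\mu)$ and $\chi(\tau/\mu_j)-\chi(\tau/\mu_{j-1})$. Let $A_j^t$ be the averaging operator in $t$ with scale $1/\mu_j$. We consider
\begin{equation}\label{line}
-\cD u+\dv(aDu)-\lambda u=\dv g+f\quad\text{in }\bR^{d+1}.
\end{equation}
Put $\nu_j=\mu_j^{\alpha(x)}+\lambda$, and let $\rho_j$ and $\sE_j$ correspond to $\nu_j$ as in Section \ref{s4}.

\subsection{Coefficients independent of time}

\begin{lemma}\label{band}
Let $1<s<2$ and $w_0\in A^*_{2/s}(\bR^d)$. Let $a=a(x)$ and $\nu_j$ satisfy the hypotheses of Proposition \ref{stat} with $p=s$, $\Lambda\ge6/\delta$, and $K_1$ from Lemma \ref{avg}. Suppose that \eqref{line} holds, where $u,Du,g,f$ are continuous $L_2(w_0)$-valued functions of $t$ of polynomial growth, with spectra in the support of the symbol of $\Delta_j$. Then, for each $t_0$ and each averaging operator $A$ in $x$,
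\[
\|A\,\sE_ju(t_0)\|_{2,w_0}\le N\|(AA_j^tH^s)^{1/s}(t_0)\|_{2,w_0},\qquad H=|g|+\rho_j|f|,
\]
where $N=N(d,\delta,\Lambda,s,[w_0])$.
\end{lemma}

\begin{proof}
Let $\tilde w$ be as in Lemma \ref{avg}. Give $W^1_s(\tilde w)$ the norm $\|\sE_j\cdot\|_{s,\tilde w}$. Give the space of distributions $\dv g+f$ the norm $\inf\||g|+\rho_j|f|\|_{s,\tilde w}$. Put $V_\tau=m(\mu+i\tau)^\alpha+\lambda$. On the set $\mu_j/4\le|\mu+i\tau|\le5\mu_j$, the potential $V_\tau$ is admissible for $\nu_j$, and $|\partial_\tau^nV_\tau|\le N_n\mu_j^{-n}\nu_j$.

By Proposition \ref{stat}, $R(\tau)=(\dv aD-V_\tau)^{-1}$ has norm at most $N$ there. By Lemma \ref{oned}(iii), applied for each $x'$, multiplication by $\partial_\tau^nV_\tau$ maps the first space to the second with norm at most $N_n\mu_j^{-n}$. Hence $\|\partial_\tau^nR(\tau)\|\le N_n\mu_j^{-n}$.

Multiply $R$ by a smooth cutoff at scale $\mu_j$, supported in this set and equal to $1$ near the spectrum. Let $\mathcal K$ be the inverse Fourier transform of the product. Then $u=\mathcal K*(\dv g+f)$, and $\|\mathcal K(t)\|\le N_n\mu_j(1+\mu_j|t|)^{-n}$. By Jensen's inequality,
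\[
\int(\sE_ju(t_0))^s\tilde w\,dx\le N\int(A_j^tH^s)(t_0)\,\tilde w\,dx .
\]
Lemma \ref{avg} completes the proof.
\end{proof}

If $h\in L_2(w)$ with $w\in A_2^*(\bR^{d+1})$, then
\[
(|\Delta_jh|+\mu_j^{-1}|\partial_t\Delta_jh|)(t,x)\le N(1+\mu_j|t-t_0|)^2A_j^t|h|(t_0,x).
\]
So for a.e.\ $t_0$, $\Delta_jh$ has the properties required in Lemma \ref{band}, with $w_0=w(t_0,\cdot)$.

\begin{proposition}\label{simple}
Let $\alpha=\alpha(x_1)$, $a=a(x_1)$, $1<p<\infty$, $w\in A_p^*(\bR^{d+1})$, and $\lambda_*=\lambda+\min(1,\mu)$. If $u,Du,g,f\in L_p(w)$ satisfy \eqref{line}, then
\[
\|Du\|_{p,w}+\lambda_*^{1/2}\|u\|_{p,w}\le N(d,\delta,p,[w])\big(\|g\|_{p,w}+\lambda_*^{-1/2}\|f\|_{p,w}\big).
\]
\end{proposition}

\begin{proof}
By extrapolation we may take $p=2$. Choose $s\in(1,2)$ with $w\in A^*_{2/s}$. Here \eqref{hyp} holds for every $\ell$, and $\rho_j\le\lambda_*^{-1/2}$. Apply Lemma \ref{band} to $\Delta_ju$ with $A=I$, and integrate in $t_0$. This gives
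\[
\big\||D\Delta_ju|+\lambda_*^{1/2}|\Delta_ju|\big\|_{2,w}\le N\big\|\cM_s(|\Delta_jg|+\lambda_*^{-1/2}|\Delta_jf|)\big\|_{2,w}.
\]
Square, sum over $j$, and use the maximal and Littlewood--Paley inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{simple} with $w=1$ and Section \ref{s3}, Lemma \ref{red} applies with any $\mu_0>0$. The estimates follow on letting $\mu\to0$.
\end{proof}

\subsection{Case (A)}
From now on $\lambda=0$ in \eqref{line}, $\mu\ge1$, and $\kappa=\mu^{\alpha_0/2}$. Our goal is
\begin{equation}\label{goal}
\|Du\|_p+\kappa\|u\|_p\le N\|g\|_p+N\kappa^{-1}\|f\|_p .
\end{equation}

\begin{proposition}\label{propA}
Let $1<p<\infty$. There are $\gamma_0$ and $N$, depending only on $d,\delta,p,\alpha_0,\alpha_1,K$, and $\mu_*$, depending also on $R_0$, such that the following holds. Under Assumption \ref{ass} $(\gamma_0)$, case {\rm(A)}, if $\mu\ge\mu_*$ and $u\in\bW_p$ solves \eqref{line}, then \eqref{goal} holds.
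\end{proposition}

\begin{proof}
\emph{Step 1: the estimate for constant order.} Let $\partial_t^{\alpha_0}$ act on the line with symbol $(i\tau)^{\alpha_0}$. We claim that if $U\in\bW_p$ and $-\partial_t^{\alpha_0}U+\dv(aDU)=\dv\tilde g+\tilde f$, then
\begin{equation}\label{const}
\|DU\|_p\le N\big(\|\tilde g\|_p+\kappa^{-1}\|\tilde f\|_p+\kappa\|U\|_p\big).
\end{equation}
A box $Q_r^{\alpha_0}$ is covered, with total volume at most $2^d|Q_r^{\alpha_0}|$, by boxes $Q^{\alpha_1}_{r'}$ having the same time interval, where $r'=r^{\alpha_1/\alpha_0}\le r$. Hence $a$ has mean oscillation at most $N\gamma_0$ in $(t,x')$ on $Q_r^{\alpha_0}$.

For such coefficients, \cite[Lemma 6.5]{DK20} states that $L_p$ solutions of
\[
-\partial_t^{\alpha_0}u+\dv(aDu)-\kappa^2u=\dv g+f
\]
in $(0,3)\times\bR^d$ satisfy \eqref{goal} on that set, with $N=N(d,\delta,\alpha_0,p)$, once $\kappa$ is large depending also on $R_0$. Take $\zeta\in C_0^\infty(0,3)$ equal to $1$ on $[1,2]$, and apply this to $\zeta(t-k)U$ on $(k,k+3)$. The commutator of $\partial_t^{\alpha_0}$ with $\zeta(\cdot-k)$ is dominated by convolution with a multiple of the integrable kernel in \eqref{ker}. Summing the $p$-th powers over $k\in\mathbb Z$ gives \eqref{const}.

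\emph{Step 2: freezing in time.} Let $\beta\in(0,1/4]$ and $r_j=\beta\mu_j^{-\alpha_1/2}$. Then
\begin{equation}\label{rr}
r_j\le2\beta\rho_j,\qquad \rho_j\le\mu_j^{-\alpha_0/2}\le\kappa^{-1}.
\end{equation}
The constants $N$ below do not depend on $\beta$. Let $A_j^x$ be the averaging operator in $x$ with all scales equal to $r_j$, and let $A_j=A_j^tA_j^x$. Let $a_{j,t_0}(x)$ be the mean of $a(t,x)$ over $|t-t_0|<1/\mu_j$. Set
\[
\gamma=\sup_{j,t_0,x}\big(A_j|a-a_{j,t_0}|\big)(t_0,x).
\]
For $M\ge1$ and $R=M\mu_j^{-\alpha_1/2}$, the kernel of $A_j$ has mass at most $N/M$ outside $Q_R^{\alpha_1}$, and it is bounded by $N(M,\beta)/|Q_R^{\alpha_1}|$. So
\begin{equation}\label{gam}
\gamma\le N/M+N(M,\beta)\gamma_0\qquad\text{if }M\mu^{-\alpha_1/2}\le R_0 .
\end{equation}

Let $w\in A_2^*(\bR^{d+1})$ be one of the weights needed for extrapolation to $L_p$, with $u,Du,g,f\in L_2(w)$. Fix $1<s<s_1<2$, depending only on $d$ and $p$, with $w\in A^*_{2/s_1}$. We check \eqref{hyp} for $a_{j,t_0}$, $\nu_j$, and $\ell=L\mu_j^{-\alpha_0/2}$, with $\Lambda=\max(6/\delta,e^{4K/\alpha_0})$. For large $\mu$ we have $d\ell\le\mu_j^{-\alpha_0/4}\le R_0/2$. Then \eqref{log} gives the first condition. For $r\le\ell$, cover the time interval by intervals of length $2r^{2/\alpha_0}$. This gives
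\[
\osc_{x'}(a^{ik}_{j,t_0};C_r(x))\le(1+L^{2/\alpha_0})\gamma_0\le\gamma_1
\]
if $\gamma_0$ is small.

Put $v_j=\Delta_ju$ and $E_j=[\Delta_j,a]Du$. Then
\[
-\cD v_j+\dv(a_{j,t_0}Dv_j)=\dv\big(\Delta_jg-E_j-(a-a_{j,t_0})Dv_j\big)+\Delta_jf .
\]
The field on the right equals $\Delta_j(g-aDu)+a_{j,t_0}\Delta_jDu$, so Lemma \ref{band} applies for a.e.\ $t_0$. By H\"older's inequality, at time $t_0$,
\[
(A_j|(a-a_{j,t_0})Dv_j|^s)^{1/s}\le N\gamma^{1/s-1/s_1}\cM_{s_1}(Dv_j).
\]
The terms $E_j$ are estimated by Lemma \ref{comm}. Write $\|\cdot\|=\|\cdot\|_{2,w}$. Integrating in $t_0$ and summing over $j$, we obtain, for some $\theta>0$,
\begin{equation}\label{key}
\sum_j\big(\|A_j^x\sE_jv_j\|^2+\|A_j|E_j|\|^2\big)\le N\|G\|^2,
\end{equation}
where
\[
G=(\beta+\gamma^\theta)(|Du|+\kappa|u|)+|g|+\kappa^{-1}|f| .
\]
Call a sequence $(h_j)$ \emph{controlled} if $\sum_j\|h_j\|^2\le N\|G\|^2$. Besides the sequences in \eqref{key}, the sequences $\beta Dv_j$, $\Delta_jg$, and $\kappa^{-1}\Delta_jf$ are controlled.

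\emph{Step 3: other controlled sequences.} On $C_{r_j}(x)$, $\rho_j$ is comparable to $\rho_j(x)$. Also
\[
|v_j(t,x)|\le(|v_j(t,\cdot)|)_{C_{r_j}(x)}+Nr_j\cM(Dv_j)(t,x).
\]
By \eqref{rr}, $|v_j|/\rho_j\le NA_j^x\sE_jv_j+N\beta\cM(Dv_j)$. Hence $v_j/\rho_j$ and $\kappa v_j$ are controlled.

Let $S_j$ be the multiplier in $x$ with symbol $\chi(r_j\xi)$, and let $J=aDu-g$. We have
\[
|S_jDv_j|\le NA^x_j|Dv_j|,\qquad |S_j\Delta_jJ|\le NA_j|\Delta_jJ|,\qquad \Delta_jJ=aDv_j+E_j-\Delta_jg.
\]
So $S_jDv_j$ and $S_j\Delta_jJ$ are controlled.

Write $1-S_j=r_j\dv\Gamma_j$, where $\Gamma_j$ has the Mikhlin symbol $-ir_j\xi|r_j\xi|^{-2}(1-\chi(r_j\xi))$. The Mikhlin theorem also gives $\|\Gamma_jh\|\le Nr_j\|Dh\|$. Thus
\[
\partial_t^{\alpha_0}(1-S_j)v_j=\dv Z_j',\qquad Z_j'=r_j\Gamma_j\partial_t^{\alpha_0}v_j,
\]
with $\|Z_j'\|\le N\mu_j^{\alpha_0}r_j^2\|Dv_j\|\le N\beta^2\|Dv_j\|$. So $Z'_j$ is controlled.

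Finally, $h_j=\cD v_j$ satisfies $|h_j|\le N\nu_jA_j^t|v_j|$. We have $h_j=D_1P_j+\bar h_j$, where
\[
P_j=\int_0^{r_j}\Big(1-\frac y{r_j}\Big)h_j(t,x_1-y,x')\,dy,\qquad \bar h_j=\frac1{r_j}\int_0^{r_j}h_j(t,x_1-y,x')\,dy .
\]
On $I=(x_1-r_j,x_1)$, for fixed $t$ and $x'$,
\[
\int_I\nu_j|v_j|\le\rho_j(x)^{-1}\sup_I|v_j|\le N\big(|v_j|/\rho_j+\beta|Dv_j|\big)_I .
\]
Therefore $P_j$ and $r_j\bar h_j$ are controlled. It follows that
\[
(1-S_j)\cD v_j=\dv Z_j,\qquad Z_j=(1-S_j)P_je_1+r_j\Gamma_j\bar h_j,
\]
with $Z_j$ controlled.

\emph{Step 4: conclusion.} Each of
\[
\kappa v_j,\quad\kappa S_jv_j,\quad S_jDv_j,\quad S_j\Delta_jJ,\quad Z_j,\quad Z_j',\quad\kappa^{-1}(1-S_j)\Delta_jf
\]
is controlled and has time spectrum in the support of the symbol of $\Delta_j$. By extrapolation and the Littlewood--Paley inequality, each of the corresponding series converges in $L_p$ to a function of norm at most $N\|G\|_p$.

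Put $u^\flat=\sum_jS_jv_j$ and $U=u-u^\flat$. Apply $(1-S_j)\Delta_j$ to $\dv J=\cD u+f$ and sum over $j$. We get
\begin{multline*}
-\partial_t^{\alpha_0}U+\dv(aDU)\\
=\dv\Big(g-aDu^\flat+\sum_j(S_j\Delta_jJ+Z_j-Z_j')\Big)+\sum_j(1-S_j)\Delta_jf .
\end{multline*}
By \eqref{const}, $\|DU\|_p\le N\|G\|_p$. Hence $\|Du\|_p+\kappa\|u\|_p\le N\|G\|_p$. Choose $\beta$ with $N\beta\le1/4$. Then use \eqref{gam} to choose $M$, $\gamma_0$, and $\mu_*$ with $N\gamma^\theta\le1/4$. This gives \eqref{goal}.
\end{proof}

\subsection{Case (B)}
In the next two lemmas $a(t,x)$ is merely measurable. Put $\cL=\cD-\dv aD$.

Let $\Psi$ be a convex function with Lipschitz gradient on a closed convex set containing $0$, with $\Psi(0)=0$ and $\nabla\Psi(0)=0$. If $\mathbf v\in\cH_2$ takes values in this set, then
\begin{equation}\label{cvx}
\langle\cD\mathbf v,\nabla\Psi(\mathbf v)\rangle\ge\delta\kappa^2\int\Psi(\mathbf v)\ge0 .
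\end{equation}
For $\mathbf v$ smooth in $t$, this follows from \eqref{levy} and $\nabla\Psi(y)\cdot(y-y')\ge\Psi(y)-\Psi(y')$, or from the chain rule where $\alpha=1$. In general, mollify in $t$ and note that $\nabla\Psi(\mathbf v_\eps)\to\nabla\Psi(\mathbf v)$ weakly in $\bW_2$.

Taking $\Psi=v^2$ gives the energy estimate. So \eqref{goal} holds for $p=2$, and $\cG_\eta=(\cL+\eta^2)^{-1}:\bH_2^{-1}\to\cH_2$ exists for all $\eta\ge0$.

\begin{lemma}\label{rbd}
For $2\le p<\infty$, $\eta_k>0$, and $g_k\in L_2$,
\[
\|(\eta_k\cG_{\eta_k}\dv g_k)_k\|_{L_p(\ell_2)}\le N(d,\delta,p)\|(g_k)_k\|_{L_p(\ell_2)} .
\]
\end{lemma}

\begin{proof}
Let $q=p'$. By duality and time reversal, it suffices to prove $\|S\|_q\le N\|H\|_q$, where
\[
v_k=\eta_k^2\cG_{\eta_k}h_k,\qquad S^2=\sum_k\eta_k^{-2}|Dv_k|^2,\qquad H^2=\sum_kh_k^2,
\]
for finitely many real $h_k\in C_0^\infty$.

Taking $\Psi=(v-c)_+^2$, $c\ge0$, in \eqref{cvx} shows that $\eta^2\cG_\eta$ preserves positivity and is a contraction for the $L_\infty$ norm. The same is true of its adjoint. So $-\cL$ generates a semigroup of positive contractions on every $L_r(\bR^{d+1})$, $1\le r<\infty$. The operators $\eta^2\cG_\eta$ are averages of its ergodic means. By the Hopf--Dunford--Schwartz maximal theorem \cite[Section VIII.7]{DS}, the functions $\Phi_k=\eta_k^2\cG_{\eta_k}H$ and $H^*=\sup_k\Phi_k$ satisfy
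\[
|v_k|\le\Phi_k\le H^*,\qquad \|H^*\|_q\le N\|H\|_q .
\]

On the cone $\{|v|\le\Phi\}$, the function $\Psi(v,\Phi)=v^2(\Phi+\eps)^{q-2}$ has bounded Hessian. Minimizing the Hessian form over $\xi_2$ gives
\[
\nabla^2\Psi(\xi,\xi)\ge\frac{2(q-1)}{3-q}(\Phi+\eps)^{q-2}\xi_1^2 .
\]
Let $\mathbf v=(v_k,\Phi_k)$ and $\mathbf h=(h_k,H)$, so that $\cL\mathbf v=\eta_k^2(\mathbf h-\mathbf v)$. Test this with $\nabla\Psi(\mathbf v)$. By \eqref{cvx}, ellipticity, and convexity,
\[
\eta_k^{-2}\int|Dv_k|^2(\Phi_k+\eps)^{q-2}\le N\int\nabla\Psi(\mathbf v)\cdot(\mathbf h-\mathbf v)\le N\int\Psi(\mathbf h).
\]
Sum over $k$ and let $\eps\to0$ to get $\int S^2(H^*)^{q-2}\le N\int H^q$. By H\"older's inequality,
\[
\int S^q\le\Big(\int S^2(H^*)^{q-2}\Big)^{q/2}\Big(\int(H^*)^q\Big)^{1-q/2}\le N\int H^q .\qedhere
\]
\end{proof}

\begin{lemma}\label{mey}
Let $\alpha=\alpha(x_1)\ge\alpha_0$ and $0<\eta\le1/r$. Let $A$ be the averaging operator with scale $r^{2/\alpha_0}$ in $t$ and scale $r$ in each $x_i$. There is $s=s(d,\delta)\in(1,2)$ such that, for all $\eps>0$ and $E\in L_2$,
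\[
\|\eta\cG_\eta\dv E\|_2\le\eps\|E\|_2+N(d,\delta,\alpha_0,\eps)\|(A|E|^s)^{1/s}\|_2 .
\]
\end{lemma}

\begin{proof}
Tile $\bR^{d+1}$ by translates $Q$ of $Q_r^{\alpha_0}$, and put $\|h\|_{Y_s}^2=\sum_Q|Q|(|h|^s)_Q^{2/s}$. Then $Y_2=L_2\subset Y_s$ for $s\le2$. By Young's inequality for sequences, $\|h\|_{Y_s}$ is comparable to $\|(A|h|^s)^{1/s}\|_2$.

We run Meyers' perturbation argument \cite{Me} in $Y_s$. Let $\mathbf a=\operatorname{diag}(a,1)$, and choose $b=b(d,\delta)$ so large that the norm of $I-\mathbf a/b$ is bounded by a constant less than $1$. Define $\mathcal T(g,f)=(Dv,\eta v)$, where
\[
\cD v+b(-\Delta v+\eta^2v)=b(-\dv g+\eta f).
\]
By the energy estimate, $\|\mathcal T\|_{Y_2\to Y_2}\le1$. By Proposition \ref{simple} and Lemma \ref{avg}, $\|\mathcal T\|_{Y_{3/2}\to Y_{3/2}}\le N(d,\delta)$. The Riesz--Thorin theorem for mixed norms bounds the norm on $Y_s$ by a number that tends to $1$ as $s\uparrow2$.

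Let $U=\cG_\eta\dv E$ and $\mathbf U=(DU,\eta U)$. Then $\mathbf U=\mathcal T\big((I-\mathbf a/b)\mathbf U-(E,0)/b\big)$. For $s$ close to $2$ we conclude that
\begin{equation}\label{ys}
\|\eta U\|_{Y_s}\le N\|E\|_{Y_s}.
\end{equation}

Next take the Fourier transform in $t$ of $\cD U+\eta^2U=\dv(aDU+E)$, and test with $\hat U(\tau)$. For each $\tau$, the symbol on the left lies in one quadrant and has modulus at least $\delta|\tau|^{\alpha_0}$. Together with the energy estimate, this gives
\[
\|DU\|_2+\||\partial_t|^{\alpha_0/2}U\|_2\le N\|E\|_2.
\]
For $h\in(0,1)$, let $\Pi U(t,x)$ be the mean of $U$ over $Q^{\alpha_0}_{hr}(t,x)$. By Plancherel's theorem, $\eta\|U-\Pi U\|_2\le Nh\eta r\|E\|_2$. Also $\|\Pi U\|_2\le N(h)\|U\|_{Y_s}$. Take $h$ small and use \eqref{ys}.
\end{proof}

\begin{proposition}\label{propB}
Let $1<p<\infty$. There are $\gamma_0$, $N$, and $\mu_*$, with the same dependence as in Proposition \ref{propA}, such that the following holds. Under Assumption \ref{ass} $(\gamma_0)$, case {\rm(B)}, for $\mu\ge\mu_*$ and $g,f\in L_p$, equation \eqref{line} has a unique solution $u\in\bW_p$, and \eqref{goal} holds.
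\end{proposition}

\begin{proof}
For $d=1$ this is a special case of (A), so let $d\ge2$. We first prove \eqref{goal} when $p>2$, $u\in\cH_p\cap\cH_2$, and $g,f\in L_p\cap L_2$.

\emph{Step 1: the normal derivative.} For $\sigma\ge1$, write the equation as
\begin{multline*}
-\cD u+D_1(a^{11}D_1u)+\sigma^2\Delta_{x'}u
=D_1\Big(g_1-\sum_{j\ge2}a^{1j}D_ju\Big)\\+\sum_{i\ge2}D_i(g_i-a^{ij}D_ju+\sigma^2D_iu)+f .
\end{multline*}
The function $u(t,x_1,\sigma x')$ solves an equation with the matrix $\operatorname{diag}(a^{11}(t,x_1,\sigma x'),I)$. It satisfies case (A) with $N(\sigma)\gamma_0$ and $R_0/\sigma$ in place of $\gamma_0$ and $R_0$. Proposition \ref{propA} gives
\[
\|D_1u\|_p+\kappa\|u\|_p\le N\big(\sigma^{-1}\|D_1u\|_p+\sigma\|D_{x'}u\|_p+\|g\|_p+\kappa^{-1}\|f\|_p\big),
\]
with $N$ independent of $\sigma$. Fix $\sigma=2N$. Then
\begin{equation}\label{normal}
\|Du\|_p+\kappa\|u\|_p\le N\big(\|D_{x'}u\|_p+\|g\|_p+\kappa^{-1}\|f\|_p\big).
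\end{equation}

\emph{Step 2: the tangential derivatives.} Let $\eps,\beta\in(0,1)$, $r_k=2^{-k}/(\eps\kappa)$, and $\eta_k=\beta/r_k$. For $k\ge1$, let $\Delta_k'$ be the multiplier in $x'$ with symbol $\chi(r_k\xi')-\chi(r_{k-1}\xi')$. It commutes with $\cD$. We have $\Delta_k'=r_k\dv\Gamma'_k\Delta_k'$, where $\Gamma'_k$ is convolution in $x'$ with a fixed Schwartz function dilated to scale $r_k$. With $u_k=\Delta_k'u$, the equation gives
\[
\eta_ku_k=\eta_k\cG_{\eta_k}\dv\big([\Delta_k',a]Du-\Delta_k'g-r_k\Gamma'_k\Delta_k'f+\beta\Gamma'_k(\eta_ku_k)\big).
\]
Take the $L_p(\ell_2)$ norm, and use Lemma \ref{rbd} and the vector-valued maximal inequality. For small $\beta=\beta(d,\delta,p)$ the last term is absorbed. The remaining low frequencies of $D_{x'}u$ have norm at most $N\eps\kappa\|u\|_p$. By the Littlewood--Paley inequality,
\begin{equation}\label{tang}
\|D_{x'}u\|_p\le N\big(\|\mathcal B(Du)\|_{L_p(\ell_2)}+\eps\kappa\|u\|_p+\|g\|_p+(\eps\kappa)^{-1}\|f\|_p\big),
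\end{equation}
where $\mathcal BF=(\eta_k\cG_{\eta_k}\dv[\Delta_k',a]F)_{k\ge1}$. Fix $\eps$ so small that the term $\eps\kappa\|u\|_p$ is absorbed when \eqref{tang} is inserted in \eqref{normal}.

It remains to make the norm of $\mathcal B$ small. By Lemma \ref{rbd}, $\|\mathcal B\|_{L_{2p}\to L_{2p}(\ell_2)}\le N$. On $L_2$ we use Lemma \ref{mey} with $r=r_k$, and then Lemma \ref{comm} with projections in $x'$. To check the hypothesis of the latter, let $\bar a(t,x_1)$ be the mean of $a$ in $x'$ over a cube of side $2Mr_k$. As in \eqref{gam}, the hypothesis holds with $\gamma=N/M+N(M)\gamma_0$ once $Mr_0\le R_0$. Hence, for every $\eps'>0$,
\[
\|\mathcal B\|_{L_2\to L_2(\ell_2)}\le N\eps'+N(\eps')\gamma^\theta .
\]
By interpolation, the norm of $\mathcal B$ on $L_p$ is as small as we wish if $\gamma_0$ is small and $\mu$ is large. Now \eqref{normal} and \eqref{tang} give \eqref{goal}.

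\emph{Step 3: solvability.} Let $p>2$. If $a=I$, the equation is solvable in $\cH_p$ and in $\cH_2$ by Proposition \ref{simple}. For data in $L_p\cap L_2$ the two solutions agree, again by that proposition. Indeed, $L_p+L_2\subset L_2(w)$ for the $A_2^*$ weight $w=\prod_{i=0}^d(1+|y_i|)^{1/p-1}$, where $y=(t,x)$.

Every element of $\bH_p^{-1}\cap\bH_2^{-1}$ has the form $h-\Delta h$ with $h\in\bW_p\cap\bW_2$. So the method of continuity applies in $\cH_p\cap\cH_2$, along the segment from $I$ to $a$. It shows that for $g,f\in L_p\cap L_2$ the solution in $\cH_2$ satisfies \eqref{goal}. By duality the same is true for $p<2$. Approximating the data gives existence, with \eqref{goal}, for all $p$. Uniqueness follows from existence for the adjoint equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Omega=\bR^d$. By Propositions \ref{propA} and \ref{propB} and Section \ref{s3}, \eqref{line} is uniquely solvable, with \eqref{goal}, for all large $\mu$. The lower-order terms add at most $NK\kappa^{-1}(\|Du\|_p+\kappa\|u\|_p)$ to the right-hand side of \eqref{goal}. For large $\mu$ they are handled by a Neumann series. Lemma \ref{red} now gives the theorem.

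Let $\Omega=\bR^d_+$. Extend $a^{1j}$ and $a^{j1}$ for $j\ge2$, and also $a^1$ and $b^1$, as odd functions of $x_1$. Extend $\alpha$, $m$, and the other coefficients as even functions. Assumption \ref{ass} then holds with $2\gamma_0$. For the Dirichlet problem, extend $g_1$ evenly and $f,g_2,\dots,g_d$ oddly. By uniqueness the solution in $\bR^d_T$ is odd, so its restriction solves the problem. Conversely, the odd extension of a solution solves the extended equation, which gives uniqueness. For the conormal problem, reverse the parities of $u$, $g$, and $f$.
\end{proof}

\section{Optimality of the log-H\"older condition}\label{s7}

We place rescaled Schr\"odinger potentials inside the order. The potentials approximate an inverse square potential, a known obstruction to gradient estimates (cf.\ \cite{Sh95}).

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1.} Let $V$ be a positive Lipschitz function equal to $1$ outside a compact set. A Neumann series around $\Delta-\sup V$ shows that $(\Delta-V)^{-1}\dv$ maps $L_p$ into $W^1_p$, and is bounded on $L_p$ uniformly in $p$. The operator $\mathcal T_V=D(\Delta-V)^{-1}\dv$ is symmetric and is a contraction on $L_2$.

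For $p>2$ the norms $\|\mathcal T_V\|_{p\to p}$ are unbounded as $V$ varies. To see this, let $\eps=1-2/p$, $y=(x_1,x_2)$, and $v_\eta=(|y|^2+\eta^2)^{\eps/2}$. Then
\[
\Delta v_\eta=\eps(2\eta^2+\eps|y|^2)(|y|^2+\eta^2)^{\eps/2-2}>0 .
\]
Take $\zeta\in C_0^\infty$ equal to $1$ near $0$, and $V$ equal to $\Delta v_\eta/v_\eta$ on $\operatorname{supp}\zeta$. Then
\[
(\Delta-V)(\zeta v_\eta)=\dv\big(2v_\eta D\zeta-D\Delta^{-1}(v_\eta\Delta\zeta)\big).
\]
As $\eta\to0$, the field on the right is bounded by $N(1+|x|)^{1-d}\in L_p$, while $\|D(\zeta v_\eta)\|_p\to\infty$.

So there are $V_n$ and balls $B_{R_n}$, with $V_n=1$ outside $B_{R_n}$, such that $1_{B_{R_n}}\mathcal T_{V_n}1_{B_{R_n}}$ has norm greater than $n$ on $L_{2+1/n}$. By interpolation and symmetry, the same holds on $L_p$ whenever $\max(p,p')\ge2+1/n$. For such $p$ there are $G$, supported in $B_{R_n}$, and $v\in W_p^1$ with
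\[
\Delta v-V_nv=\dv G,\qquad\|G\|_p=1,\qquad\|Dv\|_p>n,\qquad \|e^{|x|/2}v\|_p\le N_n .
\]
Here $N_n$ is independent of $p$. The last bound follows from the bound on $\|v\|_p$ and comparison with a multiple of $e^{-|x|}$ outside $B_{R_n+1}$, where $\Delta v=v$. Complex values do no harm, since the equations have real coefficients.

\emph{Step 2.} Let $\alpha_*=(\alpha_0+\alpha_1)/2$, $z_n=3ne_1$, and $\lambda_n=r_n^{-2/\alpha_*}$, where $r_n>0$ is small. Set
\[
\alpha=\alpha_*+\sum_n\psi_n,\qquad \psi_n(x)=\frac{\log V_n((x-z_n)/r_n)}{\log\lambda_n}.
\]
We have
\[
|\psi_n(x)-\psi_n(y)|\le \frac{N'_n}{\log(1/r_n)}\min\Big(1,\frac{|x-y|}{r_n}\Big).
\]
By hypothesis, $N_n'/\log(1/r_n)\le\varpi(r_n)/2$ for arbitrarily small values of $r_n$. For such $r_n$, concavity gives $|\psi_n(x)-\psi_n(y)|\le\varpi(|x-y|)/2$. Choose one so small that $\psi_n$ is supported in $B_1(z_n)$, $|\psi_n|<(\alpha_1-\alpha_0)/2$, and
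\begin{equation}\label{choice}
N_n\lambda_n\Big(\frac2{e^{\lambda_n/(2n)}-1}+e^{-1/(2r_n)}\Big)\le1 .
\end{equation}
The supports are disjoint, so $\alpha$ has the required range and modulus.

\emph{Step 3.} Fix $p\ne2$ and $T>0$, and let $n\ge1/T$ be large. Put $h(t)=e^{\lambda_nt}-1$ and
\[
u=h(t)\,r_nv\Big(\frac{x-z_n}{r_n}\Big),\qquad g=h(t)\,G\Big(\frac{x-z_n}{r_n}\Big).
\]
We have
\[
\partial_t^\alpha h=\lambda_n^\alpha e^{\lambda_nt}-\frac{\lambda_n}{\Gamma(1-\alpha)}\int_0^\infty(t+s)^{-\alpha}e^{-\lambda_ns}\,ds .
\]
The subtracted term lies in $[0,\lambda_n^\alpha]$, so $|\partial_t^\alpha h-\lambda_n^\alpha h|\le\lambda_n$. The functions $\lambda_n^{\alpha(x)}$ and $r_n^{-2}V_n((x-z_n)/r_n)$ agree in $B_1(z_n)$ and differ by at most $\lambda_n$ elsewhere. Hence $-\partial_t^\alpha u+\Delta u=\dv g+f$, with
\[
|f|\le\lambda_n\big(1+h1_{\{|x-z_n|\ge1\}}\big)\Big|v\Big(\frac{x-z_n}{r_n}\Big)\Big| .
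\]
Since $\|h\|_{L_p(0,T)}\ge(T/2)^{1/p}h(T/2)$, \eqref{choice} gives $\|f\|_{L_p(\bR^d_T)}\le\|g\|_{L_p(\bR^d_T)}$. On the other hand, $\|Du\|_{L_p(\bR^d_T)}>n\|g\|_{L_p(\bR^d_T)}$. As $n$ is arbitrarily large, \eqref{est} fails.
\end{proof}

\appendix
\section{An averaged commutator estimate}

Write $y=(y_0,\dots,y_d)=(t,x)$, and let $\hat y$ stand for either $t$ or $x'$. For $j\in\mathbb Z$, let $\ell_{j,i}=2^{-c_ij}\ell_{0,i}$ with $c_i>0$. For the variables in $\hat y$, assume that these lengths have a common value $\ell_j=2^{-j}\ell_0$. Let $A_j$ be the averaging operator in all variables with scales $\ell_{j,i}$, and let $\omega_j$ be its kernel. Let $\mathcal P_0$ and $\mathcal P_j$, $j\ge1$, be the multipliers in $\hat y$ with symbols $\chi(\ell_0\,\cdot)$ and $\chi(\ell_j\,\cdot)-\chi(\ell_{j-1}\,\cdot)$.

\begin{lemma}\label{comm}
Let $|a|\le N_0$. Suppose that for each $j\ge0$ and each $y$ there is a function $\bar a$, independent of $\hat y$, with $|\bar a|\le N_0$ and $(A_j|a-\bar a|)(y)\le\gamma$. Let $1<s<s_1<2$ and $w\in A^*_{2/s_1}$. Then
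\[
\sum_{j\ge0}\big\|(A_j|[\mathcal P_j,a]F|^s)^{1/s}\big\|_{2,w}^2\le N\gamma^{2\theta}\|F\|^2_{2,w},
\]
where $\theta=\theta(s,s_1)>0$ and $N=N(d,N_0,c_i,s,s_1,[w])$.
\end{lemma}

\begin{proof}
We adapt Str\"omberg's sharp function proof of the theorem in \cite{CRW}. Put
\[
S_j=(A_j|[\mathcal P_j,a]F|^s)^{1/s},\qquad S_{\ge k}=\Big(\sum_{j\ge k}S_j^2\Big)^{1/2},\qquad S=S_{\ge0}.
\]
The maximal and Littlewood--Paley inequalities show that $S\in L_2(w)$.

Fix $k\ge0$ and a point $y^0$, and let $d\pi=\omega_k(y^0-y)\,dy$. For $1<q,r<\infty$, we claim that
\begin{equation}\label{loc}
\begin{gathered}
\|(A_jh_j)_{j\ge k}\|_{L_q(\pi;\ell_r)}\le N\|(h_j)_{j\ge k}\|_{L_q(\pi;\ell_r)},\\
\|(\mathcal P_jh)_{j\ge k}\|_{L_q(\pi;\ell_2)}\le N\|h\|_{L_q(\pi)} .
\end{gathered}
\end{equation}
By the product structure, it suffices to prove the first inequality in one variable $y_i$. Tile the line by intervals $I$ of length $\ell_{k,i}$. The density of $\pi$ varies by a bounded factor on $3I$. On $I$, the contribution of $h_j1_{3I}$ is therefore handled by the vector-valued maximal inequality. The contribution of the rest of $h_j$ is at most $N2^{-c_i(j-k)}A_k|h_j|$. This is summable in $j$, since $\omega_k*\omega_k\le N\omega_k$ makes $A_k$ bounded on $L_q(\pi)$. The second inequality is proved in the same way, with cubes in $\hat y$ and the Littlewood--Paley inequality.

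Take $\bar a$ for $k$ and $y^0$, and put $b=a-\bar a$. Then $[\mathcal P_j,a]F=\mathcal P_j(bF)-b\mathcal P_jF$. Fix $q\in(s,s_1)$ and let $\theta=1/q-1/s_1$. Use the first inequality in \eqref{loc} with exponents $q/s$ and $2/s$, and then the second one and H\"older's inequality. We obtain
\begin{equation}\label{high}
\begin{aligned}
\|S_{\ge k}\|_{L_q(\pi)}&\le N\|bF\|_{L_q(\pi)}+N\|(b\mathcal P_jF)_{j\ge k}\|_{L_q(\pi;\ell_2)}\\
&\le N\gamma^\theta\|F\|_{L_{s_1}(\pi)}\le N\gamma^\theta\cM_{s_1}F(y^0).
\end{aligned}
\end{equation}

Let $Q\ni y^0$ be a box with sides $\ell_{k,i}$, and let $c=\min_ic_i$. Since $\log\omega$ is Lipschitz,
\[
|S_j(y)-S_j(y^0)|\le N2^{-c(k-j)}\min\big(S_j(y),S_j(y^0)\big),\qquad y\in Q,\quad 0\le j\le k .
\]
Taking $j=k$ and using \eqref{high}, we get $S_k\le N\gamma^\theta\cM_{s_1}F$ everywhere, for every $k\ge0$. Now let $c_Q=(\sum_{j<k}S_j(y^0)^2)^{1/2}$. Then
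\[
(|S-c_Q|)_Q\le(S_{\ge k})_Q+\sum_{j<k}\sup_Q|S_j-S_j(y^0)|\le N\gamma^\theta\cM_{s_1}F(y^0).
\]
For a box $Q$ with sides $\ell_{k,i}$ and $k<0$, \eqref{high} at level $0$ gives
\[
(S)_Q\le N(A_0S)_Q\le N\gamma^\theta(\cM_{s_1}F)_Q .
\]
Thus the sharp function of $S$ over all these boxes is at most $N\gamma^\theta\cM(\cM_{s_1}F)$. The boxes are comparable to the balls of an anisotropic quasi-metric, for which $w$ is an $A_2$ weight. The weighted Fefferman--Stein inequality $\|S\|_{2,w}\le N\|S^\#\|_{2,w}$ (see \cite[Section 2]{DK18}) completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CP} L.~A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.
\bibitem{CKV} M. Chipot, D. Kinderlehrer, and G. Vergara-Caffarelli, Smoothness of linear laminates, \emph{Arch. Rational Mech. Anal.} 96 (1986), 81--96.
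\bibitem{CRW} R.~R. Coifman, R. Rochberg, and G. Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann. of Math.} 103 (1976), 611--635.
\bibitem{CO} T. Cometx and E.~M. Ouhabaz, Littlewood--Paley--Stein functionals: an R-boundedness approach, arXiv:2007.00284.
\bibitem{CMP} D. Cruz-Uribe, J.~M. Martell, and C. P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, 2011.
\bibitem{DK10} H. Dong and D. Kim, Elliptic equations in divergence form with partially BMO coefficients, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 25--70.
\bibitem{DK11} H. Dong and D. Kim, $L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients, \emph{Calc. Var. Partial Differential Equations} 40 (2011), 357--389.
\bibitem{DK18} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5081--5130.
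\bibitem{DK19} H. Dong and D. Kim, $L_p$-estimates for time fractional parabolic equations with coefficients measurable in time, \emph{Adv. Math.} 345 (2019), 289--345.
\bibitem{DK20} H. Dong and D. Kim, $L_p$-estimates for time fractional parabolic equations in divergence form with measurable coefficients, \emph{J. Funct. Anal.} 278 (2020), 108338. Numbering as in arXiv:1901.10465.
\bibitem{DK21} H. Dong and D. Kim, Time fractional parabolic equations with measurable coefficients and embeddings for fractional parabolic Sobolev spaces, \emph{Int. Math. Res. Not.} (2021); arXiv:2103.03410.
\bibitem{DK23} H. Dong and D. Kim, Time fractional parabolic equations with partially SMO coefficients, \emph{J. Differential Equations} 377 (2023); arXiv:2303.01688.
\bibitem{DL} H. Dong and Z. Li, On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle, arXiv:2609.25568.
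\bibitem{DS} N. Dunford and J.~T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.
\bibitem{GR} J. Garc\'ia-Cuerva and J.~L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.
\bibitem{HHH} R. Haller, H. Heck, and M. Hieber, Muckenhoupt weights and maximal $L^p$-regularity, \emph{Arch. Math.} 81 (2003), 422--430.
\bibitem{KSY} Y. Kian, E. Soccorsi, and M. Yamamoto, On time-fractional diffusion equations with space-dependent variable order, \emph{Ann. Henri Poincar\'e} 19 (2018), 3855--3881.
\bibitem{KKL} I. Kim, K.-H. Kim, and S. Lim, An $L_q(L_p)$-theory for the time fractional evolution equations with variable coefficients, \emph{Adv. Math.} 306 (2017), 123--176.
\bibitem{Kr} N.~V. Krylov, On parabolic equations in one space dimension, \emph{Comm. Partial Differential Equations} 41 (2016), 644--664.
\bibitem{Ku} D.~S. Kurtz, Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces, \emph{Trans. Amer. Math. Soc.} 259 (1980), 235--254.
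\bibitem{Me} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.
\bibitem{Sh95} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995), 513--546.
\bibitem{St} E.~M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
\bibitem{VB} K. Van Bockstal, Existence of a unique weak solution to a non-autonomous time-fractional diffusion equation with space-dependent variable order, \emph{Adv. Difference Equ.} (2021), doi:10.1186/s13662-021-03468-9.
\end{thebibliography}
\end{document}
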